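\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Own}{\mathit{Own}}
\newcommand{\Exp}{\mathit{Exp}}

\title{Common Knowledge and Coordination in Asynchronous Gossip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study agents who pool their secrets through private telephone calls and have no common clock. Three questions that Apt and Wojtczak posed about this model are answered. First, common knowledge is equivalent to a finite nesting of individual knowledge. Thirty nested operators suffice, whatever the formula, the call history, and the number of agents. We also describe exactly what a pair of agents commonly know. Second, model checking and validity are PSPACE-complete, with or without common knowledge, and we determine the complexity of both at every fixed modal depth. Third, every correct distributed protocol for $n\geq 4$ agents makes at least $2n-3$ calls in some computation. The classical optimum of $2n-4$ calls therefore cannot be guaranteed by agents who act only on what they know.

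\bigskip
\noindent JEL classification: C63, D82, D83
\end{abstract}

\section{Introduction}

\subsection{Background and a motivating example}

How much can people find out about one another through private conversations? The gossip problem is a basic setting for this question. Each of $n$ agents starts with a secret. In a call, two agents tell each other all the secrets they hold, and nobody else notices. An agent who holds every secret is an \emph{expert}. If a planner schedules the calls and $n\geq 4$, then $2n-4$ calls are necessary and sufficient to make everyone an expert \citep{Tijdeman,BakerShostak,HMS}.

Without a planner, each agent must decide whom to call on the basis of what she has observed. \citet{AGH} introduced an epistemic logic for this situation. Its possible worlds are the finite sequences of calls, and an agent cannot distinguish two sequences in which she makes the same observations. There are infinitely many worlds, since calls can be repeated. As the following example shows, reasoning about what others know is delicate even when the history is short.

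There are four agents $a,b,c,d$, with secrets $A,B,C,D$. Agent $a$ calls $c$, then $d$, then $b$. This is the sequence $\sigma_0$ in Table~\ref{tab:example}. Let $\varphi$ say that $c$ or $d$ holds $A$. Agent $a$ knows $\varphi$. So does $b$, who receives secrets from $a$ that she could have obtained only by talking to $c$ or $d$. Is $\varphi$ common knowledge between them?

\begin{table}[htb]
\centering
\footnotesize
\begin{tabular}{c|l|l|l}
 & Calls & What $a$ observes & What $b$ observes\\ \hline
$\sigma_0$ & $ac,ad,ab$ & $ac{:}AC,\ ad{:}ACD,\ ab{:}{*}$ & $ab{:}{*}$\\
$\sigma_1$ & $ac,ad,bd,ab$ & $ac{:}AC,\ ad{:}ACD,\ ab{:}{*}$ & $bd{:}{*},\ ab{:}{*}$\\
$\sigma_2$ & $ad,cd,bd,ab$ & $ad{:}AD,\ ab{:}{*}$ & $bd{:}{*},\ ab{:}{*}$\\
$\sigma_3$ & $ad,bc,ab$ & $ad{:}AD,\ ab{:}{*}$ & $bc{:}BC,\ ab{:}{*}$\\
$\sigma_4$ & $bc,cd,ad,ab$ & $ad{:}{*},\ ab{:}{*}$ & $bc{:}BC,\ ab{:}{*}$\\
$\sigma_5$ & $bc,bd,ad,ab$ & $ad{:}{*},\ ab{:}{*}$ & $bc{:}BC,\ bd{:}BCD,\ ab{:}{*}$\\
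$\sigma_6$ & $bc,bd,ab$ & $ab{:}{*}$ & $bc{:}BC,\ bd{:}BCD,\ ab{:}{*}$
\end{tabular}
\caption{Seven call sequences. Each observation is a call and the secrets held after it. A star stands for $ABCD$.}
\label{tab:example}
\end{table}

It is not. Consecutive rows of the table look the same to $a$ and to $b$ in turn, and $\varphi$ holds in every row except the last. One might expect that longer histories, more agents, or more complicated formulas would require ever longer chains of this kind. We show that they do not.

\subsection{Questions, contributions, and results}

\citet{AW19} collected the open problems about this logic and its protocols. We take up three questions from their list. Is common knowledge always equivalent to some finite nesting of individual knowledge, and can the nesting be chosen independently of the formula (their Problem~3 and its follow-up)? What is the complexity of model checking and validity, without and with common knowledge (the complexity parts of Problems~2 and~4)? Must every correct distributed protocol for $n\geq4$ agents sometimes make more than $2n-4$ calls (Problem~6)?

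The answer to the first question is yes, and the nesting does not even depend on $n$. Common knowledge between $a$ and $b$ is equivalent to $(K_aK_b)^{15}$. Common knowledge in a group containing three agents $a,b,c$ is equivalent to $(K_aK_bK_c)^{10}$. The question was open even for formulas without modalities. The proof gives an exact description for pairs: two agents commonly know the calls between them and the outcomes of those calls, and in one exceptional case a single further bit.

For the second question, we show that deleting certain repeated calls changes the truth of no formula, however deeply nested. What remains of any sequence has fewer than $n^3$ calls. Together with the first result, this gives upper bounds that we match. Model checking and validity are PSPACE-complete. At modal depth $d\geq1$ they are complete for $\Theta^p_{d+1}$ and $\Pi^p_{d+1}$, respectively. In each case common knowledge costs no more than individual knowledge.

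The answer to the third question is also yes. Apt and Wojtczak proved this for $n=4$. We prove it for all $n\geq4$, and for all protocols in which an agent's choices depend only on her observations, whether or not a formula describes them. The bound $2n-3$ is attained.

\subsection{Structure of the paper}

Section~\ref{sec:model} sets out the model and our main construction, the direct explanation of a view. Sections~\ref{sec:ck}, \ref{sec:complexity} and~\ref{sec:protocols} answer the three questions in order. Section~\ref{sec:discussion} reviews earlier work and comments on the scope of the results. All proofs are in the Appendix.

\section{Call sequences and knowledge}\label{sec:model}

The definitions in Subsections~\ref{sub:views} and~\ref{sub:formulas} are those of \citet{AW19}, in slightly different notation.

\subsection{Calls and views}\label{sub:views}

Let $I$ be a set of $n\geq3$ agents. We name each secret after its owner, so sets of secrets are subsets of $I$. A \emph{call} is an ordered pair $xy$ of distinct agents, with caller $x$. A call \emph{between} $x$ and $y$ is either $xy$ or $yx$. Call sequences are finite, and $\epsilon$ is the empty one.

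Write $Q_x(\sigma)$ for the set of secrets that $x$ holds after $\sigma$. Initially $Q_x(\epsilon)=\{x\}$. A call replaces the sets of its two participants by their union, which is the \emph{outcome} of the call, and leaves the other sets alone. An agent is \emph{fresh} until she takes part in a call.

The \emph{view} $V_x(\sigma)$ lists, in order, the calls of $\sigma$ in which $x$ takes part, each with its outcome. Put
\[
\sigma\sim_x\sigma'\iff V_x(\sigma)=V_x(\sigma').
\]
This is the inductively defined relation of \citet[Definition~1]{AW19}. Passing from $\sigma$ to such a $\sigma'$ is an \emph{$x$-step}. For $G\subseteq I$, two sequences are \emph{$G$-connected} if finitely many steps by members of $G$ lead from one to the other.

\subsection{Formulas}\label{sub:formulas}

Formulas are generated by
\[
\varphi::=F_xy\mid\neg\varphi\mid\varphi\wedge\varphi\mid C_G\varphi,
\]
where $x,y\in I$ and $\emptyset\neq G\subseteq I$. The atom $F_xy$ holds at $\sigma$ if $y\in Q_x(\sigma)$. The formula $C_G\varphi$, read ``$\varphi$ is common knowledge in $G$,'' holds at $\sigma$ if $\varphi$ holds at every sequence $G$-connected to $\sigma$. Individual knowledge is $K_x:=C_{\{x\}}$.

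A formula is \emph{valid} if it holds at every sequence, and two formulas are \emph{equivalent} if they hold at the same sequences. The \emph{depth} of a formula is the largest number of nested modal operators in it, each $C_G$ counting once.

\subsection{Direct explanations}\label{sub:direct}

An agent can account for anything she observes by supposing that each partner gathered the new secrets from their owners just before the call. Formally, let $v=(e_1,Q_1),\dots,(e_m,Q_m)$ be the view of $x$ in some sequence. Let $y_i$ be her partner in the call $e_i$, put $Q_0=\{x\}$, and define
\[
N_i=Q_i\setminus(Q_{i-1}\cup\{y_i\}).
\]
A \emph{direct explanation} of $v$ consists of $m$ consecutive blocks. In block $i$, agent $y_i$ first calls the members of $N_i$, in an order that we may choose, and then $e_i$ takes place. We say that $y_i$ \emph{collects} the members of $N_i$. The view is \emph{plain} if every $N_i$ is empty. Its direct explanation is then just $e_1,\dots,e_m$.

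\begin{lemma}\label{lem:direct}
Let $\delta$ be a direct explanation of a view $v$ of agent $x$.
\begin{itemize}
\item[(i)] $V_x(\delta)=v$.
\item[(ii)] At the end of block $i$, the agents outside $Q_i$ are fresh, and the agents in $Q_i$ hold only secrets from $Q_i$.
\item[(iii)] Every agent is fresh when she is collected. An agent other than $x$ who is never a partner of $x$ in $v$ takes part in at most one call of $\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:direct}.
\end{proof}

By part (i), replacing a sequence with a direct explanation of its $x$-view is an $x$-step. One such step can discard arbitrarily many calls, which is why a bounded number of steps will suffice.

\section{Common knowledge}\label{sec:ck}

\subsection{Reaching the empty sequence}

We begin with the cases in which the entire history can be explained away.

\begin{lemma}\label{lem:erase}
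Let $\sigma$ be a call sequence.
\begin{itemize}
\item[(i)] If $\sigma$ has no call between the distinct agents $x$ and $y$, then four steps, by $x,y,x,y$ in this order, lead from $\sigma$ to $\epsilon$.
\item[(ii)] For any three distinct agents, five steps by these agents lead from $\sigma$ to $\epsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:erase}.
\end{proof}

Part (ii) implies that three or more agents commonly know only the valid formulas, a fact due to \citet{AW17}. What we need is the bound on the number of steps.

\subsection{What two agents commonly know}

Fix distinct agents $a$ and $b$. No step by either of them can remove a call between them, so $\epsilon$ is in general out of reach. The \emph{record} of $\sigma$ is the list of the calls between $a$ and $b$, each with its outcome.

One case needs an extra piece of data. Suppose the first outcome in the record has exactly three elements $a,b,c$. Then the earliest call involving $a$ or $b$ is a call between one of them and $c$. We call that one of $a,b$ the \emph{opener}, and in this case we include the opener in the record.

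\begin{proposition}\label{prop:pair}
Two call sequences are $\{a,b\}$-connected if and only if they have the same record. If they are connected, then at most $28$ steps lead from one to the other.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:pair}.
\end{proof}

Thus $a$ and $b$ commonly know $\varphi$ exactly when $\varphi$ holds at every sequence with the actual record.

\subsection{Finite nesting}

\begin{theorem}\label{thm:ck}
Let $n\geq3$, let $a,b,c$ be distinct agents, and let $\varphi$ be any formula.
\begin{itemize}
\item[(i)] $C_{\{a,b\}}\varphi$ is equivalent to $(K_aK_b)^{15}\varphi$.
\item[(ii)] If $a,b,c\in G$, then $C_G\varphi$ is equivalent to $(K_aK_bK_c)^{10}\varphi$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ck}.
\end{proof}

The proof concerns only the relations $\sim_x$. The theorem therefore remains true if $\varphi$ is replaced by an arbitrary set of call sequences.

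\subsection{Example (continued)}

All seven sequences in Table~\ref{tab:example} have the same record, a single call $ab$ with outcome $ABCD$. Proposition~\ref{prop:pair} shows at once that $\sigma_0$ and $\sigma_6$ are connected, with no need to find the intermediate rows.

Now remove $d$ and consider the sequence $ac,ab$. The first outcome in the record has three elements, and $a$ is the opener. Every sequence with this record contains a call between $a$ and $c$. So here it \emph{is} common knowledge between $a$ and $b$ that $c$ holds $A$.

\section{The complexity of the logic}\label{sec:complexity}

\subsection{Reduced sequences}

A call in $\sigma$ is \emph{interior} if $\sigma$ contains both an earlier and a later call between the same two agents with the same outcome. Let $\rho(\sigma)$ be the result of deleting all interior calls. A sequence with no interior call is \emph{reduced}. The \emph{reduced model} has the reduced sequences as its worlds, with the same atoms and with the relations $\sim_x$ restricted to them.

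\begin{proposition}\label{prop:reduced}
For every $\sigma$, the sequence $\rho(\sigma)$ is reduced, and every reduced sequence has fewer than $n^3$ calls. A formula holds at $\sigma$ if and only if it holds at $\rho(\sigma)$ in the reduced model. Two reduced sequences that are $G$-connected are joined by at most $28$ steps within the reduced model.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:reduced}.
\end{proof}

Hence a single finite model serves for formulas of all depths. We keep the last call of each repeated series as well as the first, because the last call can tell an agent that her partner has still learned nothing new.

\subsection{Model checking and validity}

\emph{Model checking} asks whether a given formula holds at a given sequence. \emph{Validity} asks whether a given formula is valid. In both problems the list of agents is part of the input. The class $\Theta^p_{d+1}$ consists of the problems solvable in polynomial time with non-adaptive queries to a $\Sigma^p_d$ oracle. Completeness refers to polynomial-time many-one reductions.

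\begin{theorem}\label{thm:complexity}
\begin{itemize}
\item[(i)] Model checking and validity are PSPACE-complete.
\item[(ii)] For each fixed $d\geq1$ and formulas of depth at most $d$, model checking is $\Theta^p_{d+1}$-complete and validity is $\Pi^p_{d+1}$-complete.
\end{itemize}
All the lower bounds hold for formulas whose only modalities are $K_a$ and $K_b$, for two fixed agents $a$ and $b$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:complexity}.
\end{proof}

The bound on the number of steps matters in part (ii). It allows a whole chain of sequences to be guessed at once, so a common knowledge operator costs a single quantifier alternation.

\section{Distributed protocols}\label{sec:protocols}

A \emph{protocol} assigns to each agent $x$ and each view of $x$ a set of calls with caller $x$. These calls are \emph{enabled} whenever $x$ has that view. A \emph{run} is a call sequence in which every call is enabled after the calls that precede it. The protocol is \emph{partially correct} if all agents are experts after every run at which no call is enabled. It is \emph{correct} if, in addition, it admits no infinite computation.

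In \citet{AW19}, the calls of $x$ are enabled by Boolean combinations of formulas $F_xy$ and $K_x\varphi$. The truth of such a guard depends only on the view of $x$, so their protocols are included.

\begin{theorem}\label{thm:protocol}
Let $n\geq4$. Every partially correct protocol has a run with at least $2n-3$ calls. There is a correct protocol all of whose maximal runs have exactly $2n-3$ calls.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:protocol}.
\end{proof}

The obstacle is that a caller cannot tell whether her partner is ready. Consider the optimal schedule $ab,cd,ac,bd$ for four agents. If it is a run, then $ac$ is enabled by what $a$ has seen after $ab$. So $ab,ac$ is also a run. After these two calls $d$ is still fresh, and three more calls are needed to spread her secret.

With many agents, a protocol might react to such a premature call by switching to another optimal schedule. The proof rules this out by an extremal choice. Among all runs that divide the agents into two connected groups, we take one in which a group is as small as possible. Two members of that group turn out to be ready to call outsiders. Letting both do so prematurely makes an earlier call superfluous.

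\section{Discussion}\label{sec:discussion}

\subsection{Related work}

Knowledge-based gossip protocols were introduced by \citet{ADGH}, and the asynchronous model used here is due to \citet{AGH}. \citet{AW18} proved that model checking and validity are decidable for formulas without nested modalities. For that fragment, \citet{AKW} showed that model checking is $\Theta^p_2$-complete and that validity is in $\Pi^p_2$. Theorem~\ref{thm:complexity} supplies the matching lower bound for validity and extends both results to all depths.

Decidability for nested individual knowledge is not our contribution. \citet{DHK} obtained decidability and complete proof systems for a range of gossip logics. Shortening a sequence by removing redundant calls is also a familiar device, used for instance by \citet{AW18}. Proposition~\ref{prop:reduced} gives a form of it with a cubic bound that is independent of the formula and covers common knowledge.

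The closest result to Theorem~\ref{thm:ck} is in \citet{AW17}. They showed that $C_{\{a,b\}}\varphi$ agrees with $K_aK_bK_aK_b\varphi$ when $\varphi$ is free of negation and $a$ and $b$ have not called each other. Neither restriction can be dropped for that particular nesting \citep{AW19}. Theorem~\ref{thm:ck} removes both by using a longer one. The same paper of 2017 proves decidability for common knowledge without nesting.

Schedules with exactly $2n-4$ calls were analyzed by \citet{KS} and \citet{Bumby}. Our proof of Theorem~\ref{thm:protocol} needs only the numerical bound, together with the causal ordering of events of \citet{Lamport}. Apart from the case $n=4$ in \citet{AW19}, the closest lower bound is that of \citet{LW}, who treat the narrower class of protocols whose guards contain no modalities.

\subsection{The constants}

We have not tried to minimize the exponents in Theorem~\ref{thm:ck}, and the shortest nesting remains to be found. The existence of a bound is a special feature of this model. In the electronic mail game of \citet{Rubinstein}, by contrast, every finite level of mutual knowledge can be reached without common knowledge.

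\subsection{Richer messages}

The proof of Theorem~\ref{thm:protocol} does not use the fact that only secrets are exchanged. It applies unchanged if an agent's enabled calls may depend on the whole subsequence of calls in her causal past, as defined in Appendix~\ref{app:protocol}. Letting agents tell each other everything they have observed therefore does not save the extra call.

\subsection{Axiomatization}

Problems~2 and~4 of \citet{AW19} also ask for axiomatizations, and we do not propose a new proof system. Theorem~\ref{thm:ck} does reduce the second request to the first. Any complete system for individual knowledge becomes complete for common knowledge once the equivalences of the theorem and replacement of equivalents are added.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:direct}}\label{app:direct}

We prove (i) and (ii) by induction on the number of blocks. We have $Q_{i-1}\subseteq Q_i$ and $y_i\in Q_i$, so block $i$ involves only members of $Q_i$. By induction these agents hold only secrets from $Q_i$ when the block begins, and hence throughout it. The agents outside $Q_i$ stay fresh. Just before $e_i$, agent $x$ holds $Q_{i-1}$ and agent $y_i$ holds at least $N_i\cup\{y_i\}$. So the outcome of $e_i$ is exactly $Q_i$.

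For (iii), an agent collected in block $i$ lies outside $Q_{i-1}\cup\{y_i\}$ and is therefore fresh. An agent who is neither $x$ nor a partner of $x$ takes part in a call only by being collected, which can thus happen at most once. \qed

\subsection{Proof of Lemma~\ref{lem:erase}}\label{app:erase}

\emph{Part (i).} First pass to a direct explanation of the view of $x$. By Lemma~\ref{lem:direct}(iii), the view of $y$ is now empty or consists of one call, with a partner $u\neq x$.

Next pass to a direct explanation of the view of $y$, in which $x$ is collected first if she is collected at all. The view of $x$ is now empty or consists of one call with outcome $\{x,u\}$. It is plain, and its direct explanation does not involve $y$. Pass to that explanation. The view of $y$ is now empty, so a $y$-step leads to $\epsilon$.

\medskip
\emph{Part (ii).} Let the agents be $a,b,c$, and pass to a direct explanation of the view of $a$. If it contains no call between $b$ and $c$, apply part (i).

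Otherwise, in each call between $b$ and $c$ one of them is collected, and so is fresh. Hence there is exactly one such call. Exchanging the names $b$ and $c$ if necessary, it is the first call of $b$. Pass to a direct explanation of the view of $b$, with $a$ collected first in block~1 if she is collected in that block. Agent $c$ is the partner in block~1 and takes part in no later block. All her calls are with fresh agents, so her view is plain.

Pass to the direct explanation of the view of $c$. Here $a$ has at most one call, which is the first call of the sequence and has outcome $\{a,c\}$. An $a$-step leaves at most this call, and a $b$-step then leads to $\epsilon$. Five steps have been used. \qed

\subsection{Proof of Proposition~\ref{prop:pair}}\label{app:pair}

\emph{Steps preserve the record.} The calls between $a$ and $b$ and their outcomes appear in both views. Suppose the first outcome is $\{a,b,c\}$. If $a$ is the opener, her first call is with $c$ and takes place while $b$ is fresh, so its outcome is $\{a,c\}$. If $b$ is the opener, the first call of $a$ is with $b$, or with $c$ after $c$ has talked to $b$, so its outcome contains $b$. Thus the view of $a$ determines the opener. By symmetry, so does the view of $b$.

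\medskip
For the converse, two sequences with an empty record are joined through $\epsilon$ by eight steps, by Lemma~\ref{lem:erase}(i). So let the record list the calls $e_1,\dots,e_m$ with outcomes $S_1,\dots,S_m$, where $m\geq1$. Put $N=S_1\setminus\{a,b\}$ and fix an order on $I$.

Let the \emph{tail} $\tau$ be the following sequence. It begins with $e_1$. Then, for $i=2,\dots,m$, agent $a$ calls the members of $S_i\setminus S_{i-1}$ in the fixed order, and $e_i$ follows.

A \emph{head} is a sequence $u$ of calls among members of $S_1$, none of them between $a$ and $b$, such that $Q_a(u)\cup Q_b(u)=S_1$. In the concatenation $u\tau$, the outcomes of the calls of $\tau$ do not depend on the head $u$. Hence a step by $a$ or $b$ between heads $u$ and $u'$ is also a step between $u\tau$ and $u'\tau$.

For $P\subseteq N$, let $h(P)$ be the head in which $a$ calls the members of $P$ and then $b$ calls the members of $N\setminus P$, each in the fixed order.

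\medskip
\emph{Stage 1: three steps lead from any sequence with the given record to some $u\tau$.}
\begin{itemize}
\item A $b$-step. Take a direct explanation of the view of $b$. Immediately before each $e_i$ with $i\geq2$, insert calls from $a$ to all members of $S_i\setminus\{a,b\}$. The block ending in $e_i$ still involves only members of $S_i$, so the induction in Appendix~\ref{app:direct} shows that the view of $b$ is unchanged. Now $a$ already holds $S_i$ just before $e_i$, for every $i\geq2$.
\item An $a$-step. Take a direct explanation of the view of $a$. Nobody is collected in the blocks ending in $e_2,\dots,e_m$. Agent $b$ is not collected after $e_1$, since $b\in S_1$. So her only calls after $e_1$ are $e_2,\dots,e_m$.
\item A $b$-step. Take the direct explanation of the view of $b$ that uses the fixed order. From $e_1$ onward it is $\tau$. By Lemma~\ref{lem:direct}, the part before $e_1$ is a head.
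\end{itemize}

\emph{Stage 2: four steps, the last by $b$, lead from any head to some $h(P)$.}
Let $u$ be a head and let $\{x,x'\}=\{a,b\}$. An \emph{$x$-completion} of $u$ is a direct explanation of $V_x(u)$, followed by calls from $x'$ to the members of $N\setminus Q_x(u)$ in the fixed order. This is a head with the same view for $x$. The agents called in its second part are fresh, by Lemma~\ref{lem:direct}(ii).
\begin{itemize}
\item Pass to an $a$-completion. The view of $b$ consists of at most one call in which she is collected, followed by calls to fresh agents.
\item Pass to a $b$-completion, with $a$ collected first if she is collected at all. Agents can be collected only in block~1. So every call of $a$ is with a fresh agent. Her view is plain, and her partners are the distinct members of some $P\subseteq N$.
\item Pass to the $a$-completion. It consists of the calls between $a$ and the members of $P$, followed by calls from $b$ to $N\setminus P$ in the fixed order.
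\item This head gives $b$ the same view as $h(P)$, so a $b$-step leads to $h(P)$.
\end{itemize}

\emph{Stage 3: if $P\neq N$, then four steps, the first by $b$, lead from $h(P)$ to $h(\emptyset)$.}
Let $d$ be the last member of $N\setminus P$ in the fixed order.
\begin{itemize}
\item A $b$-step leads to the head in which $b$ calls $N\setminus P$ in the fixed order, then $d$ calls the members of $P$, and then $a$ calls $d$. The view of $a$ is the single call $ad$ with outcome $S_1$.
\item An $a$-step leads to a head in which $b$ calls all members of $N$, with $d$ last, and then $a$ calls $d$.
\item A $b$-step deletes the call $ad$. The view of $a$ is now empty.
\item An $a$-step leads to $h(\emptyset)$.
\end{itemize}
Exchanging the roles of $a$ and $b$, four steps lead from $h(P)$ to $h(N)$ whenever $P\neq\emptyset$.

\medskip
\emph{Conclusion.} Two consecutive steps by the same agent can be merged into one. Hence every sequence with the given record reaches $h(N)\tau$ or $h(\emptyset)\tau$ in at most $3+4+4-1=10$ steps.

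If $N$ is empty, these two sequences coincide. If $|N|=1$, their openers are $a$ and $b$, respectively, so sequences with the same opener reach the same one. If $|N|\geq2$, choose $P$ with $\emptyset\neq P\neq N$. By Stage~3, eight steps lead from $h(N)\tau$ through $h(P)\tau$ to $h(\emptyset)\tau$. In all cases $10+8+10=28$ steps suffice. \qed

\subsection{Proof of Theorem~\ref{thm:ck}}\label{app:ck}

Common knowledge in a group implies every nesting of its members' knowledge operators. For the converse, recall that each $\sim_x$ is reflexive and transitive, so idle steps can be inserted and repeated steps merged.

By Proposition~\ref{prop:pair}, two $\{a,b\}$-connected sequences are joined by at most $28$ alternating steps. Such a path can be padded to follow the word $(ab)^{15}$, which proves (i). By Lemma~\ref{lem:erase}(ii), any two sequences are joined through $\epsilon$ by ten steps of $a,b,c$. Such a path can be padded to follow the word $(abc)^{10}$, which proves (ii). \qed

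\subsection{Proof of Proposition~\ref{prop:reduced}}\label{app:reduced}

Between two calls of the same pair with the same outcome $Q$, both agents hold exactly $Q$, because sets of secrets only grow. An interior call therefore changes nothing. Deleting the interior calls preserves all other outcomes and the final sets $Q_x$. It follows that $\rho(\sigma)$ is reduced and satisfies the same atoms as $\sigma$.

The outcomes of the calls between a given pair form a chain of sets with between $2$ and $n$ elements. In a reduced sequence each occurs at most twice. So a reduced sequence has at most $2(n-1)\binom n2<n^3$ calls.

We now establish two properties of $\rho$.
\begin{itemize}
\item[(a)] \emph{If $\sigma\sim_x\sigma'$, then $\rho(\sigma)\sim_x\rho(\sigma')$.} Indeed, the view of $x$ determines which of her calls are interior, and $V_x(\rho(\sigma))$ is obtained from $V_x(\sigma)$ by deleting those entries.
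\item[(b)] \emph{If $\eta$ is reduced and $\rho(\sigma)\sim_x\eta$, then $\eta=\rho(\sigma')$ for some $\sigma'\sim_x\sigma$.} The calls of $x$ in $\eta$ correspond to the non-interior entries of $V_x(\sigma)$. Immediately after each of these calls, insert the interior calls that follow it in $V_x(\sigma)$ before the next non-interior entry. Consider an inserted call that has outcome $Q$ in $V_x(\sigma)$. It lands between two calls of $\eta$ with the same participants and outcome $Q$. So it changes nothing, has outcome $Q$, and is interior. The original calls of $\eta$ remain non-interior. The resulting sequence is the required $\sigma'$.
\end{itemize}
By (a), paths of steps from $\sigma$ map to paths from $\rho(\sigma)$ in the reduced model. By (b), every path from $\rho(\sigma)$ in the reduced model arises in this way. The claim about formulas follows by induction on their structure.

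Finally, $G$-connected sequences are joined by at most $28$ steps. This is trivial for $|G|=1$, and follows from Proposition~\ref{prop:pair} and Lemma~\ref{lem:erase} otherwise. Applying $\rho$ to such a path proves the last claim. \qed

\subsection{Proof of Theorem~\ref{thm:complexity}}\label{app:complexity}

\emph{Upper bounds.} By Proposition~\ref{prop:reduced}, we may work in the reduced model. Its worlds have polynomial size, and its atoms and relations are computable in polynomial time. The formula $C_G\psi$ holds at a world exactly when $\psi$ holds at the end of every path of at most $28$ steps by members of $G$. Enumerating these paths recursively takes polynomial space. So does enumerating all worlds, which gives the upper bounds in (i).

At depth $0$, model checking takes polynomial time. Suppose that at depth $d-1$ it takes polynomial time with a $\Sigma^p_{d-1}$ oracle. Then checking $C_G\psi$, for $\psi$ of depth at most $d-1$, is in $\Pi^p_d$. A formula of depth at most $d$ is a Boolean combination of atoms and such formulas, so model checking is in $\Theta^p_{d+1}$. Universal quantification over worlds then puts validity in $\Pi^p_{d+1}$.

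\medskip
\emph{Encoding quantifiers.} Consider a quantified Boolean sentence
\[
\Psi=\forall X_0\;\mathsf{Q}_1X_1\cdots\mathsf{Q}_kX_k\;\theta,
\]
where the $X_i$ are disjoint blocks of variables. Deciding its truth is PSPACE-complete. For fixed $k$ and alternating quantifiers, it is $\Pi^p_{k+1}$-complete \citep{Stockmeyer,Wrathall}.

Take agents $a$ and $b$, and two further agents $z^a$ and $z^b$ for each variable $z$. For $p\in\{a,b\}$, the \emph{side} of $p$ consists of $p$ and all the agents $z^p$. Let $\Own_p$ be the conjunction of $\neg F_py$ over all $y$ outside the side of $p$. The \emph{assignment of $p$} at a sequence makes $z$ true exactly when $F_pz^p$ holds.

Let $p_i=a$ for even $i$ and $p_i=b$ for odd $i$. Obtain $\varphi_k$ from $\theta$ by replacing each variable $z$ with $F_{p_k}z^{p_k}$. For $i<k$, put
\[
\gamma_i=\Own_{p_{i+1}}\wedge\bigwedge_{z\in X_0\cup\dots\cup X_i}(F_az^a\leftrightarrow F_bz^b)
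\]
and
\[
\varphi_i=\begin{cases}
K_{p_i}(\gamma_i\to\varphi_{i+1})&\text{if }\mathsf{Q}_{i+1}=\forall,\\
\neg K_{p_i}\neg(\gamma_i\wedge\varphi_{i+1})&\text{if }\mathsf{Q}_{i+1}=\exists.
\end{cases}
\]
We claim that, at every $\sigma$ satisfying $\Own_{p_i}$, the formula $\varphi_i$ holds if and only if $\mathsf{Q}_{i+1}X_{i+1}\cdots\mathsf{Q}_kX_k\,\theta$ is true under the assignment of $p_i$. For $i=k$ this is the definition.

Let $i<k$ and argue by downward induction. A $p_i$-step preserves the assignment of $p_i$. If the step ends at a sequence satisfying $\gamma_i$, then $\Own_{p_{i+1}}$ holds there, and the assignment of $p_{i+1}$ agrees with that of $p_i$ on $X_0\cup\dots\cup X_i$. Conversely, every assignment with this agreement arises from such a step. To see this, take a direct explanation of the view of $p_i$. By $\Own_{p_i}$ and Lemma~\ref{lem:direct}(ii), the whole side of $p_{i+1}$ is fresh. Append calls from $p_{i+1}$ to the agents on her side that represent the desired true variables. The claim now follows from the induction hypothesis.

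Every assignment of $a$ is realized, together with $\Own_a$, by a sequence in which $a$ calls fresh agents on her own side. Agent $b$ cannot distinguish such a sequence from $\epsilon$. Consequently,
\begin{equation}\label{eq:qbf}
\Psi\text{ is true}\iff \Own_a\to\varphi_0\text{ is valid}\iff K_b(\Own_a\to\varphi_0)\text{ holds at }\epsilon.
\end{equation}
These two formulas have polynomial size, and their depths are $k$ and $k+1$. This proves PSPACE-hardness of both problems. With $k=d$, it proves $\Pi^p_{d+1}$-hardness of validity at depth $d$.

\medskip
\emph{Model checking at depth $d$.} We use the standard census argument for non-adaptive queries \citep[see][]{Wagner}. Consider a polynomial-time machine that makes $m$ non-adaptive queries to a $\Sigma^p_d$ oracle. Let $\alpha_j$ say that at least $j$ queries have a positive answer. Let $\beta_j$ say that there are $j$ queries with positive answers such that the machine accepts when exactly these are answered positively. Both are $\Sigma^p_d$ statements, and the machine accepts exactly when
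\[
\bigvee_{j=0}^m(\beta_j\wedge\neg\alpha_{j+1}).
\]
By \eqref{eq:qbf} with $k=d-1$, the negation of each $\alpha_j$ and each $\beta_j$ is expressed at $\epsilon$ by a formula of depth $d$. We can use one set of agents for all these formulas, since adding variables to both sides does not affect the argument above. Substituting them into the disjunction completes the reduction. \qed

\subsection{Proof of Theorem~\ref{thm:protocol}}\label{app:protocol}

\emph{Preliminaries.} In this proof a call means a particular occurrence in a sequence. A \emph{chain} is a list of calls in increasing order in which consecutive calls share an agent. Agent $y$ holds the secret of $z\neq y$ exactly when some chain starts with a call of $z$ and ends with a call of $y$.

A set of calls is \emph{closed} if it contains every chain that ends in one of its members. Unions of closed sets are closed. The \emph{causal past} of an agent at a given moment is the least closed set containing her calls so far. She holds her own secret and the secrets of the participants in her causal past, and no others.

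Restricting a sequence to a closed set preserves the outcome of each retained call, and the view that its caller had before it. Hence \emph{the restriction of a run to a closed set is a run}.

The \emph{graph} of a sequence has all $n$ agents as vertices and the calls as edges. A sequence is \emph{complete} if it makes everyone an expert. We use the theorem that, for $n\geq4$, a complete sequence has at least $2n-4$ calls \citep{Tijdeman,BakerShostak,HMS}.

Suppose, for a contradiction, that every run of a partially correct protocol has at most $2n-4$ calls. Then every run extends to a complete run, which has exactly $2n-4$ calls.

\medskip
\emph{An extremal run.} A call reduces the number of components of the graph by at most one, and a complete run has a connected graph. So every run with a disconnected graph extends to a run whose graph has exactly two components. Among all runs with exactly two components, choose a run $\pi$ and a component $C$ with $|C|$ as small as possible. Let $R$ be the other component. Then:
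\begin{itemize}
\item[$(*)$] If a component of the graph of some run contains $R$ and a member of $C$, it contains all agents.
\end{itemize}
Otherwise we could extend that run until it has two components, one of which would be a proper subset of $C$.

Extend $\pi$ to a complete run $\pi\lambda$. Since $\pi$ has at least $n-2$ calls, $\lambda$ has at most $n-2$. So the graph of $\lambda$ has two distinct components $D$ and $D'$.

Say that a call is \emph{crossing} if it joins $R$ and $C$. After $\pi$, each agent holds secrets only from her own part, $R$ or $C$. During $\lambda$, the members of $D$ talk only among themselves, yet they become experts. So $\lambda$ has a crossing call within $D$. Let $wr$ be the first one, with caller $w$. Define $w'r'$ in the same way for $D'$. The four agents $w,r,w',r'$ are distinct. In particular, $|C|\geq2$.

Let $P$ and $P'$ be the causal pasts of $w$ and $w'$ just before these calls. The set $P$ consists of calls of $\pi$ and of earlier calls of $\lambda$ within $D$. None of them is crossing, so they all lie in the part that contains $w$. The same holds for $P'$, $D'$ and $w'$.

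\medskip
\emph{Both callers belong to $C$ and hold all its secrets.} Restrict $\pi\lambda$ to the union of $P$ and the calls of $\pi$ within $R$. This set is closed, and the calls of $w$ in it are exactly those in $P$. So $wr$ is enabled after the restricted run. Append it.

If $w\in R$, the resulting graph has $R\cup\{r\}$ as a component. This contradicts $(*)$, since $|C|\geq2$. Hence $w\in C$ and $r\in R$. The component containing $R$ then consists of $R$ and the agents whose secrets $w$ held just before $wr$. By $(*)$, agent $w$ held every secret of $C$. The same argument applies to $w'$.

\medskip
\emph{A superfluous call.} Now restrict $\pi\lambda$ to $P\cup P'$. Any call of $w$ in $P'$ belongs to $\pi$, because $w\notin D'$, and so it also belongs to $P$. The same holds with the roles of $w$ and $w'$ exchanged. Thus $wr$ and $w'r'$ are both enabled after the restricted run, and making the first does not change the view of $w'$. Append both calls and extend the result to a complete run $\mu$. All calls in $P\cup P'$ lie within $C$. So in $\mu$, the call $wr$ is the first call of $r$, and $w'r'$ is the first call of $r'$.

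Since $w'$ holds the secret of $w$, the first call of $w$ lies in both $P$ and $P'$. Let $e$ be the last call in $P\cap P'$, and let $p$ and $q$ be its participants. There is a chain
\[
e,\ f_1,\ \dots,\ f_s=wr
\]
in $\mu$, contained in $P\cup\{wr\}$. By inserting intermediate calls, we may assume that $f_1$ is the next call after $e$ of $p$ or of $q$. Similarly, there is such a chain $e,f'_1,\dots,f'_t=w'r'$ contained in $P'\cup\{w'r'\}$. We have $f_1\neq f'_1$, since otherwise this call would belong to $P\cap P'$ and be later than $e$. So we may name $p$ and $q$ in such a way that $f_1$ involves $p$ and $f'_1$ involves $q$.

Delete $e$ from $\mu$. We check that the shortened sequence is still complete.
\begin{itemize}
\item A secret that $p$ held just before $e$ reaches the call $wr$ along $f_1,\dots,f_s$. This is the first call of $r$, and the secret of $r$ reaches everyone in $\mu$. So there are chains from $wr$ to every agent. They are later than $e$ and survive its deletion. The secret therefore reaches everyone.
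\item A secret that $q$ held just before $e$ reaches everyone through $w'r'$, for the same reason.
\item Any other secret is not transmitted in $e$, so the chains that carry it are unaffected.
\end{itemize}
We have found a complete sequence with $2n-5$ calls, which is a contradiction.

\medskip
\emph{The bound is attained.} Fix an agent $a$, who will be the only caller, and write $\Exp_x$ for $\bigwedge_{y\in I}F_xy$. For $x\neq a$, enable $ax$ when
\[
\neg F_ax\ \vee\ (\Exp_a\wedge\neg K_a\Exp_x).
\]
First $a$ calls every other agent once. She and her last partner are then experts, she knows this, and the other $n-2$ agents are not experts. She calls each of those once more, and after each such call she knows that her partner is an expert. Every maximal run is therefore complete and has $(n-1)+(n-2)=2n-3$ calls. \qed

\end{document}
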